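\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\nvec}{{\bf n}}
\newcommand{\mvec}{{\bf m}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{Metastable tangent unit-vector fields in convex polyhedra:
finiteness and nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tangent unit-vector fields on a convex polyhedron, continuous away from the
vertices, fall into infinitely many homotopy classes. These have been proposed
as labels for the states of a multistable liquid crystal cell. It is shown
that, for every convex polyhedron and all positive Frank constants, only
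finitely many classes contain an $H^1$-local minimiser of the elastic energy.
The number can be zero. For an open set of tetrahedra, every local minimiser
of the Dirichlet energy has a point defect inside an edge, and the energies of
fields without such extra defects are bounded away from the minimum. It is
also shown that local minimisers of the Dirichlet energy have finitely many
singular points, that their topology is conformal or anticonformal at each
trivalent vertex, and that in a rectangular prism the lowest wrapped topology
never occurs.
\end{abstract}

\section{Introduction}

Let $P\subset\Rr^3$ be a closed convex polyhedron. A map $\nvec:P\to S^2$ is
{\it tangent} if its values on each face are parallel to that face. No tangent
field is continuous at a vertex, and we call it {\it regular} if it is
continuous everywhere else. Robbins and Zyskin~\cite{rz} showed that regular
fields form infinitely many homotopy classes, distinguished by their edge
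orientations, kink numbers and wrapping numbers. Let $H^1_T$ be the set of
tangent unit-vector fields of Sobolev class $H^1$, with the boundary condition
taken in the sense of traces. We call $\nvec\in H^1_T$ {\it metastable} for an
energy $F$ if $F(\mvec)\ge F(\nvec)$ for all $\mvec\in H^1_T$ sufficiently
close to $\nvec$ in the $H^1$ norm. The basic example of an energy is the
Dirichlet integral
\begin{equation}\label{eq:dirichlet}
E(\nvec)=\int_P|\nabla\nvec|^2 .
\end{equation}

Here we ask which homotopy classes contain a metastable field. The invariants
are recalled in Section~\ref{sec:links}, and an interpolation lemma for
tangent fields is proved in Section~\ref{sec:interp}. In
Section~\ref{sec:finite} we show that, for every $P$ and a wide range of
energies, {\it only finitely many classes contain a metastable field}
(Theorem~\ref{thm:finite}). The later sections concern the Dirichlet energy.
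In Section~\ref{sec:cones} we show that a metastable field has finitely many
singular points, and that at a trivalent vertex its nonzero wrapping numbers
have a common sign (Theorem~\ref{thm:reg}). Section~\ref{sec:emission} gives
an explicit inequality which the singularity at such a vertex must satisfy.
We use it in Section~\ref{sec:tetra} to find an open set of tetrahedra in
which {\it no class contains a metastable field} (Theorem~\ref{thm:tetra}).
In these cells every local minimiser, including the ground state, has a defect
away from the vertices. Rectangular prisms are treated in
Section~\ref{sec:prism} (Theorem~\ref{thm:prism}).

The question comes from the design of bistable nematic displays. There the
relevant energy is that of Oseen and Frank,
\begin{equation}\label{eq:frank}
\int_P K_1(\Div\nvec)^2+K_2(\nvec\cdot\Curl\nvec)^2
+K_3|\nvec\times\Curl\nvec|^2,\qquad K_i>0 .
\end{equation}
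Tangent $H^1$ fields on a polyhedron satisfy
$\int|\nabla\nvec|^2=\int(\Div\nvec)^2+|\Curl\nvec|^2$ \cite{cd}. Hence the
saddle-splay term may be omitted, and (\ref{eq:frank}) is the sum of
$(\min K_i)E(\nvec)$ and the integral of a nonnegative quadratic form in
$\nabla\nvec$. It is therefore of the type
\begin{equation}\label{eq:growth}
F(\nvec)=\int_P W(x,\nvec,\nabla\nvec),\qquad
\Lambda^{-1}|\xi|^2-\Lambda\le W(x,\nvec,\xi)\le\Lambda(|\xi|^2+1),
\end{equation}
with $W$ continuous. Theorem~\ref{thm:finite} needs only (\ref{eq:growth}), so
chirality and a prescribed external field are allowed.

Majumdar, Robbins and Zyskin obtained bounds for the infimum of $E$ in a
homotopy class \cite{mrz04,mrz08}, and posed the existence and regularity of
local minimisers of given homotopy type as open problems \cite{mrzreview}. Two
questions should be distinguished here. One is whether the infimum within a
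class is attained, when the creation of defects is forbidden. We do not settle
this. The other, which we address, is whether the energy itself keeps the
field in its class. A field which minimises in its class but is not metastable
can lower its energy by an arbitrarily small $H^1$ perturbation, for instance
by releasing a defect from a vertex. Stable states in cuboids have also been
studied in the Landau--de~Gennes model \cite{shmz}.

Several of our arguments have antecedents in the theory of harmonic maps.
Hardt, Kinderlehrer and Lin~\cite{hkl} bounded the degree of interior defects
of Frank minimisers by means of a universal energy estimate, and
Theorem~\ref{thm:finite} is an analogue at a vertex. Their projection method
does not preserve tangency, so we combine it with a cell decomposition like
that of Luckhaus~\cite{luckhaus}. Section~\ref{sec:cones} follows the scheme
of Schoen and Uhlenbeck~\cite{su}. Regularity at smooth parts of the boundary
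is treated in \cite{hl89,ds}, and for curved boundaries with tangential
anchoring in \cite{bcs,ty}. Testing a defect against a radius-dependent
M\"obius deformation is an idea of Brezis, Coron and Lieb~\cite{bcl}, which
Millot and Pegon~\cite{mp} adapted to Blaschke products at a flat boundary. No
nontrivial one-parameter group of M\"obius transformations preserves the
boundary conditions at a vertex, and we use transformations whose fixed points
vary with position. The energy gap in Theorem~\ref{thm:tetra} is of the kind
found by Hardt and Lin~\cite{hl86} for special Dirichlet data. Here it is
produced by the shape of a convex cell alone.

\section{Links and wrapping numbers}\label{sec:links}

Near a point $x_0\in\partial P$, which we take as origin, $P$ coincides with a
cone $K$. Its {\it link} $D=K\cap S^2$ is a hemisphere, a lune or a convex
spherical polygon, with area $|D|$. A map $g:D\to S^2$ is called tangent if it
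takes each side of $D$ into the great circle containing that side. The
identity map, which we denote by $\omega$, is tangent, and so is $-\omega$.
We write
\[
\nvec_r(\omega)=\nvec(r\omega),\qquad e(g)=\int_D|\nabla g|^2,\qquad
E(r)=\int_{K\cap B_r}|\nabla\nvec|^2 .
\]
For almost every small $r$, $\nvec_r$ is a tangent $H^1$ map, and
\begin{equation}\label{eq:polar}
E'(r)=e(\nvec_r)+r^2\int_D|\partial_r\nvec_r|^2 .
\end{equation}

The great circles through the sides of $D$ divide $S^2$ into open {\it
sectors}. If $g$ is continuous and tangent, its degree $w(s)$ over a point $s$
is constant on each sector. These degrees are the {\it wrapping numbers} of
\cite{rz,mrz08}, and they are invariant under tangent homotopies. Let
\[
\Omega=\int_{S^2}w,\qquad A=\int_{S^2}|w| .
\]
The quantity $\Omega$ is the trapped area. If $g$ is also of class $H^1$, the
degree formula gives $\int_D(f\circ g)\Jac g=\int_{S^2}fw$ for continuous $f$
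supported in a sector. Since $\Jac g$ vanishes almost everywhere on the
preimage of a circle,
\begin{equation}\label{eq:area}
\int_D\Jac g=\Omega,\qquad e(g)\ge2\int_D|\Jac g|\ge2A .
\end{equation}
If $\nvec$ is continuous in a punctured neighbourhood of $x_0$, its invariants
at $x_0$ are those of $\nvec_r$ for small $r$.

\begin{lem}\label{lem:count}
For each $M$, only finitely many homotopy classes of regular fields have
$A\le M$ at every vertex.
\end{lem}
\begin{proof}
A bound on $A$ bounds every wrapping number. Take a point which lies on
exactly one of the great circles. Up to sign, the jump of $w$ there is the
algebraic number of times $g$ passes through the point along the corresponding
side of $D$. This number differs by at most one from the kink number of that
side. So the kink numbers are bounded too. There are finitely many edge
orientations, and by \cite[Theorem 1]{rz} these invariants determine the
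homotopy class.
\end{proof}

At a trivalent vertex, choose linear coordinates $s_0,s_1,s_2$ in which
$K=\{s_i\ge0\}$. The sectors are labelled by their sign vectors
$\sigma\in\{\pm1\}^3$. At the corner of $D$ on the $s_i$-axis we have
$g=\kappa_i\omega$ with $\kappa_i=\pm1$. Thus
$\kappa=(\kappa_0,\kappa_1,\kappa_2)$ records the edge orientations.

\begin{lem}\label{lem:trivalent}
At a trivalent vertex,
\begin{equation}\label{eq:w}
w(\sigma)=L(\sigma)+\kappa_0\kappa_1\kappa_2\,\delta_{\sigma\kappa},
\end{equation}
where $L$ is an integer-valued affine function of $\sigma$. Moreover, $w$
determines $\kappa$.
\end{lem}
\begin{proof}
The linear map $s_i\mapsto\kappa_is_i$, followed by normalisation, is a
tangent homeomorphism $g_\kappa$ of $D$ onto the closed sector $\kappa$. Its
wrapping numbers are the last term of (\ref{eq:w}). On each side of $D$, $g$
and $g_\kappa$ are paths in the same circle with the same endpoints, so they
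differ by a whole number of turns. Hence the difference $L$ of their wrapping
numbers has a constant jump across each circle, which means that it is affine.
Finally, $\delta_{\sigma\kappa}=\frac18\prod_i(1+\kappa_i\sigma_i)$. So for
distinct $i,j,k$ the coefficient of $\sigma_j\sigma_k$ in $w$ is $\kappa_i/8$.
\end{proof}

\section{Interpolation}\label{sec:interp}

If point singularities are allowed, any two tangent maps can be joined across
a thin shell. They need not be close or homotopic.

\begin{lem}\label{lem:interp}
Let $g,g'\in H^1(D,S^2)$ be tangent, and let $0<\lambda\le\frac12$. There is a
tangent $H^1$ unit-vector field $\mvec$ on $K\cap(B_1\setminus B_{1-\lambda})$
with $\mvec_1=g$, $\mvec_{1-\lambda}=g'$ and
\begin{equation}\label{eq:interp}
\int|\nabla\mvec|^2\le C\lambda\big(e(g)+e(g')\big)
+\frac C\lambda\int_D|g-g'|^2,
\end{equation}
where $C$ depends only on $D$.
\end{lem}
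\begin{proof}
By a bi-Lipschitz change of variables, replace $D$ by the unit square $Q$ and
the shell by $Q\times[0,\lambda]$. We arrange that the corners of $D$ go to
rational points of $\partial Q$. After changing $\lambda$ by a bounded factor,
we may assume that $1/\lambda$ is an integer and that these points lie in
$\lambda{\mathbb Z}^2$. Let
\[
\rho=|\nabla g|^2+|\nabla g'|^2+\lambda^{-2}|g-g'|^2 .
\]
We must construct $\mvec$ with energy at most $C\lambda\int_Q\rho$.

Cut $Q$ along the lines $x=(i+a)\lambda$ and $y=(j+b)\lambda$, where
$i,j\in{\mathbb Z}$ and $\frac13<a,b<\frac23$. Each resulting closed rectangle
$R$ contains exactly one point $z_R$ of $\lambda{\mathbb Z}^2$. The lines are
divided, by each other and by $\partial Q$, into segments $I$ with lengths
between $\lambda/3$ and $\lambda$. For almost all $(a,b)$, the traces of $g$
and $g'$ on the lines are of class $H^1$, are consistent at the crossings, and
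satisfy the boundary condition on $\partial Q$. By Fubini's theorem we may
also require
\begin{equation}\label{eq:fubini}
\sum_I\int_I\rho\le\frac C\lambda\int_Q\rho .
\end{equation}

Above each endpoint $p$ of a segment, let $\mvec$ follow a shortest geodesic
from $g'(p)$ to $g(p)$ at constant speed. If $p\in\partial Q$, choose this
geodesic in the great circle prescribed at $p$. Now $\mvec$ is defined on the
boundary of each wall $I\times[0,\lambda]$. Since
$|g(p)-g'(p)|^2\le C\lambda\int_I\rho$, its one-dimensional energy there is at
most $C\int_I\rho$.

We fill the wall by the method of \cite{hkl}. The $\Rr^3$-valued harmonic
extension $v$ has energy at most $C\lambda\int_I\rho$. For $|q|<\frac12$ let
$\Pi_q(y)=(y-q)/|y-q|$. As $|y-q|^{-2}$ is locally integrable in $q\in\Rr^3$,
some $q$ outside the image of $v$ satisfies
$\int|\nabla(\Pi_q\circ v)|^2\le C\int|\nabla v|^2$. The restriction of
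$\Pi_q$ to $S^2$ is a diffeomorphism whose inverse has uniformly bounded
derivative. Composing $\Pi_q\circ v$ with this inverse gives an $S^2$-valued
extension with energy at most $C\lambda\int_I\rho$.

For each rectangle $R$, $\mvec$ is now an $H^1$ map on the union $\Gamma_R$ of
those faces of $R\times[0,\lambda]$ which do not lie over $\partial Q$. These
faces are at distance at least $\lambda/3$ from the point $(z_R,\lambda/2)$,
while any remaining face contains that point. Extend $\mvec$ to be constant on
rays from $(z_R,\lambda/2)$. In three dimensions this extension is of class
$H^1$, with energy at most
\[
C\lambda\int_{\Gamma_R}|\nabla\mvec|^2\le
C\lambda\Big(\int_R\rho+\lambda\sum_{I\subset\partial R}\int_I\rho\Big).
\]
Summing over $R$ and using (\ref{eq:fubini}) gives the estimate.

It remains to check tangency. If $R$ meets $\partial Q$, the intersection
consists of two segments issuing from $z_R$. Each lies in a single side of
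$D$. Over such a segment, $\mvec$ takes only the values of $g$ and $g'$ on the
segment and those of the geodesic above its far end. All of these lie on the
required great circle.
\end{proof}

\section{Finiteness}\label{sec:finite}

We say that $\nvec$ {\it minimises} in a ball $B$ if no tangent unit-vector
field which agrees with $\nvec$ outside $B$ has smaller energy.

\begin{lem}\label{lem:local}
If $\nvec$ is metastable for an energy (\ref{eq:growth}), it minimises in
every ball of sufficiently small radius.
\end{lem}
\begin{proof}
If $\mvec=\nvec$ outside $B$ and $F(\mvec)<F(\nvec)$, then
\begin{equation}\label{eq:quasi}
\int_{P\cap B}|\nabla\mvec|^2\le
\Lambda^2\int_{P\cap B}|\nabla\nvec|^2+2\Lambda^2|B| .
\end{equation}
Hence $\|\mvec-\nvec\|_{H^1}$ tends to zero uniformly with the radius of $B$.
For small radii this contradicts metastability.
\end{proof}

\begin{thm}\label{thm:finite}
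Let $P$ be a convex polyhedron, and let $F$ satisfy (\ref{eq:growth}). There
is a finite set of homotopy classes, depending only on $P$ and $\Lambda$,
outside which no class contains a regular field that is metastable for $F$.
\end{thm}
\begin{proof}
Let $\nvec$ be regular and metastable, and consider a vertex with $A>0$. By
(\ref{eq:polar}) and (\ref{eq:area}), $E(r)\ge2Ar$. It follows that
\begin{equation}\label{eq:good}
rE'(r)\le2E(r)
\end{equation}
on a set of positive measure in every interval $(0,r_0)$. Indeed, otherwise
$E(r)/r^2$ would be increasing near $0$, and $E(r)=O(r^2)$.

Take a small $r$ satisfying (\ref{eq:polar}) and (\ref{eq:good}). In the shell
$(1-\lambda)r<|x|<r$, join $\nvec_r$ to the identity $\omega$ by a rescaled
copy of the field in Lemma~\ref{lem:interp}. Inside the shell use $x/|x|$.
The Dirichlet energy of this competitor in $B_r$ is at most
\[
Cr\big(\lambda\,e(\nvec_r)+\lambda^{-1}\big)\le2C\lambda E(r)+Cr/\lambda .
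\]
By Lemma~\ref{lem:local} and (\ref{eq:growth}),
\[
E(r)\le\Lambda^2\big(2C\lambda E(r)+Cr/\lambda\big)+2\Lambda^2|B_r| .
\]
Fix $\lambda$ so that $2C\Lambda^2\lambda\le\frac12$. We obtain arbitrarily
small radii with
\begin{equation}\label{eq:density}
E(r)\le C_0r,\qquad C_0=C_0(D,\Lambda).
\end{equation}
Thus $A\le C_0/2$, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Minimising cones}\label{sec:cones}

From now on the energy is (\ref{eq:dirichlet}) unless stated otherwise, and
metastable fields are not assumed regular. A tangent map
$\phi\in H^1(D,S^2)$ is a {\it minimising cone} if $\phi(x/|x|)$ minimises in
every ball about the origin.

\begin{lem}\label{lem:compact}
Let $\nvec^j$ be tangent unit-vector fields on $K\cap B_1$ with bounded
energies. Suppose that in each $B_r$, $r<1$, the energy of $\nvec^j$ is at
most $Q_j$ times that of any competitor, where $Q_j\to1$. Then a subsequence
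converges strongly in $H^1(K\cap B_r)$, for every $r<1$, to a field which
minimises in these balls.
\end{lem}
\begin{proof}
Pass to a weak limit $\nvec$, and let $\mvec$ agree with $\nvec$ outside
$B_{r_0}$, where $r_0<1$. By Fatou's lemma there are $r\in(r_0,1)$ and a
subsequence along which $e(\nvec^j_r)$ is bounded and $\nvec^j_r\to\nvec_r$ in
$L^2$. Use $\mvec(x/(1-\lambda))$ in $B_{(1-\lambda)r}$, and join it to
$\nvec^j_r$ by Lemma~\ref{lem:interp}. This gives
\[
\int_{K\cap B_r}|\nabla\nvec|^2\le
\limsup_j\int_{K\cap B_r}|\nabla\nvec^j|^2\le
\int_{K\cap B_r}|\nabla\mvec|^2+O(\lambda).
\]
Letting $\lambda\to0$ proves minimality. The choice $\mvec=\nvec$ and a
diagonal argument give strong convergence.
\end{proof}

\begin{lem}\label{lem:eps}
Let $K$ be $\Rr^3$, a half-space, or a convex wedge with the origin on its
edge. There is $\epsilon_0>0$ such that minimisers on $K\cap B_1$ with
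$E(1)<\epsilon_0$ are uniformly H\"older continuous in a fixed neighbourhood
of the origin in $K$.
\end{lem}
\begin{proof}
We first find $\vartheta\in(0,1)$, depending only on $K$, such that
\begin{equation}\label{eq:decay}
\vartheta^{-1}E(\vartheta)\le\tfrac12E(1)\qquad
\text{whenever $E(1)$ is small enough.}
\end{equation}
For $K=\Rr^3$ this is known \cite{su}. Otherwise let $V$ be the plane or line
of vectors tangent to all faces of $K$. Consider minimisers $\nvec^j$ with
energies $E_j(1)=\delta_j^2\to0$. By the Poincar\'e and trace inequalities
there are unit vectors $p_j\in V$ with $\|\nvec^j-p_j\|_{H^1}\le C\delta_j$.
Along a subsequence $p_j\to p$, and $(\nvec^j-p_j)/\delta_j$ converges, weakly
in $H^1$ and strongly in $L^2$, to a tangent $\Rr^3$-valued field $v$ with
$v\cdot p=0$.

Let $\eta$ be a bounded tangent $H^1$ field vanishing near $|x|=1$. The
variation $(\nvec^j+t\eta)/|\nvec^j+t\eta|$ gives
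\[
\int\nabla\nvec^j\cdot\nabla\eta=\int|\nabla\nvec^j|^2\,\nvec^j\cdot\eta
=O(\delta_j^2).
\]
Hence $\int\nabla v\cdot\nabla\eta=0$. Truncating the length of $\eta$, we see
that boundedness is not needed. Expand $v$ in the eigenfunctions $Y_k$ of the
Dirichlet form on tangent fields in $H^1(D,\Rr^3)$. Then
$v=\sum c_kr^{\alpha_k}Y_k$, where $\alpha_k\ge0$ and $\alpha_k(\alpha_k+1)$
is the eigenvalue. The kernel of the form is $V$. So there are $v_0\in V$ with
$v_0\cdot p=0$, and $\alpha=\alpha(K)>0$, such that
$\int_{K\cap B_r}|v-v_0|^2\le Cr^{3+2\alpha}$.

Let $p_j'$ be the unit vector along $p_j+\delta_jv_0$, so that
$(p_j'-p_j)/\delta_j\to v_0$. Join $\nvec^j$ to the constant $p_j'$ by
Lemma~\ref{lem:interp}, at a suitable radius between $r$ and $2r$. This gives
\[
E_j(r)\le C\lambda E_j(2r)
+\frac C{\lambda r^2}\int_{K\cap B_{2r}}|\nvec^j-p_j'|^2 .
\]
Put $f(r)=\limsup_jE_j(r)/\delta_j^2$. For a small fixed $\lambda$ we get
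$f(r)\le2^{-2-2\alpha}f(2r)+Cr^{1+2\alpha}$. Iteration gives
$f(r)\le Cr^{1+2\alpha}$, with $C$ depending only on $K$. Thus
(\ref{eq:decay}) holds for any $\vartheta$ with
$C\vartheta^{2\alpha}<\frac12$.

Now let $x\in K$ be near the origin. Iterate (\ref{eq:decay}) about the
nearest point of the edge, if there is one, down to a radius comparable with
the distance from $x$ to the edge. Continue about the nearest boundary point,
down to a radius comparable with the distance from $x$ to $\partial K$, and
then about $x$ itself. Each of the two changes of centre costs a fixed factor.
For small $\epsilon_0$ we get
$r^{-1}\int_{K\cap B_r(x)}|\nabla\nvec|^2\le Cr^{\alpha'}$ for some
$\alpha'>0$, and Morrey's lemma applies.
\end{proof}

\begin{prop}\label{prop:blowup}
Let $\nvec$ minimise in a ball about a boundary point, and let $r_j\to0$.
Along a subsequence, $\nvec$ is continuous near the sphere of radius $r_j$,
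and $\nvec_{r_j}$ converges uniformly to a minimising cone $\phi$. If $D$ has
at most three corners, then $\phi$ is holomorphic or antiholomorphic.
\end{prop}
\begin{proof}
Comparison with $\nvec_r(x/|x|)$ gives $E(r)\le r\,e(\nvec_r)$. By
(\ref{eq:polar}),
\[
\big(E(r)/r\big)'\ge r\int_D|\partial_r\nvec_r|^2 .
\]
Hence the fields $\nvec(r_jx)$ have locally bounded energies, and their radial
derivatives tend to zero in $L^2$ on annuli. By Lemma~\ref{lem:compact}, a
subsequence converges strongly to $\phi(x/|x|)$, where $\phi$ is a minimising
cone. For $y\in D$, the energy of this limit in $B_r(y)$ is at most
$Cr\int_{D\cap B_{Cr}(y)}|\nabla\phi|^2=o(r)$. So Lemma~\ref{lem:eps} applies
to $\nvec(r_jx)$ near $y$ for large $j$. As $D$ is compact, continuity and
uniform convergence follow.

Let $\Phi_t$ be the flow of a smooth vector field on $D$ which is tangent to
the sides and vanishes near the corners. Let $\zeta$ be a cutoff function on
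$(0,1)$. The competitor $\phi(\Phi_{t\zeta(r)}(\omega))$ has energy
$\int_0^1e(\phi\circ\Phi_{t\zeta(r)})\,dr+O(t^2)$. Hence $e(\phi\circ\Phi_t)$
is stationary at $t=0$. This says that the Hopf differential of $\phi$ is
holomorphic and extends by reflection across the sides. It thus defines an
integrable holomorphic quadratic differential on the double of $D$, which is a
Riemann sphere punctured at the corners. Integrability allows only simple
poles, and a nonzero quadratic differential on the sphere has at least four
poles, counted with multiplicity. With at most three corners the differential
therefore vanishes. So $\phi$ is a weakly conformal harmonic map, and is
holomorphic or antiholomorphic.
\end{proof}

\begin{thm}\label{thm:reg}
A metastable field for the Dirichlet energy is continuous on $P$ outside a
finite set. At each trivalent vertex its nonzero wrapping numbers have a
common sign.
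\end{thm}
\begin{proof}
By Lemma~\ref{lem:local} the field minimises in small balls. Singular points
cannot accumulate in the interior \cite{su}. If they accumulated at a boundary
point, we could take their distances from it as the $r_j$ in
Proposition~\ref{prop:blowup}, and obtain a contradiction. At a trivalent
vertex, uniform convergence shows that the wrapping numbers are those of a
holomorphic or antiholomorphic map.
\end{proof}

In the terminology of \cite{mrzreview}, no nonconformal class on a simple
polyhedron contains a metastable field.

\section{Emission of defects}\label{sec:emission}

A cone fails to minimise if a short path, measured in $L^2(D)$, leads from it
to a map of much smaller energy. The following lemma makes this precise.

\begin{lem}\label{lem:path}
Let $\phi$ be a minimising cone. Let $\gamma_\tau$, $\tau\ge0$, be tangent
maps, jointly of class $H^1$ on bounded $\tau$-intervals, with
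$\|\partial_\tau\gamma_\tau\|_{L^2}$ continuous and positive. Suppose that
$\gamma_0=\phi$, that $e(\gamma_\tau)\le e(\phi)+X$, and that $\gamma_\tau$
converges in $L^2$ to a tangent $H^1$ map $\gamma_\infty$. Then
\begin{equation}\label{eq:path}
e(\phi)-e(\gamma_\infty)\le\ell^2+2\ell\sqrt X,\qquad\text{where }
\ell=\int_0^\infty\|\partial_\tau\gamma_\tau\|_{L^2(D)}\,d\tau .
\end{equation}
\end{lem}
\begin{proof}
Fix $R>1$ and $T>0$. For $1\le r\le R$ put $\mvec_r=\gamma_{\tau(r)}$, where
$\tau(R)=0$, $\tau(1)=T$, and arclength along the path is an affine function
of $1/r$. By (\ref{eq:polar}), the energy of $\mvec$ in this shell is at most
\[
(e(\phi)+X)(R-1)+\ell^2R/(R-1).
\]
In $B_1$, join $\gamma_T$ to $\gamma_\infty$ by Lemma~\ref{lem:interp}, and
continue with $\gamma_\infty(x/|x|)$. On letting $T\to\infty$ and then
$\lambda\to0$, the energy in $B_1$ tends to $e(\gamma_\infty)$. The total
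energy is at least $R\,e(\phi)$. Therefore
\[
e(\phi)-e(\gamma_\infty)\le X(R-1)+\ell^2+\ell^2/(R-1),
\]
and we take the infimum over $R$.
\end{proof}

We apply the lemma to a path which ends at the inward radial field $-\omega$.
Let $\langle\cdot\rangle$ denote the average over $D$. Let $c(D)$ be the least
constant for which
\begin{equation}\label{eq:sobolev}
\langle U^2\rangle-\langle U\rangle^2\le c(D)\,\langle|\nabla U|\rangle^2
\end{equation}
holds for all real functions $U\in H^1(D)$.

\begin{prop}\label{prop:ineq}
Let $\phi$ be a continuous holomorphic minimising cone at a vertex, with
trapped area $\Omega$, and let $S=(\Omega+|D|)^{1/2}$. Then
\begin{equation}\label{eq:main}
\sqrt2\,S\le2|D|^{1/2}+\arccos\big(-\langle\phi\cdot\omega\rangle\big)
\Big(|D|+c(D)\big(S+|D|^{1/2}\big)^2\Big)^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
The inequality is trivial for $\phi=\omega$. We may therefore assume that
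$\phi\ne\omega$ outside a discrete subset of the interior of $D$. Put
$U=\phi\cdot\omega$ and
\begin{equation}\label{eq:flow}
\gamma_\tau=\frac{(\phi-U\omega)+(U\cosh\tau-\sinh\tau)\,\omega}
{\cosh\tau-U\sinh\tau},\qquad U_\tau=\gamma_\tau\cdot\omega .
\end{equation}
At each point of $D$ this is the M\"obius flow from $\omega$ to $-\omega$,
applied to $\phi(\omega)$. Since $\gamma_\tau$ is a linear combination of
$\phi$ and $\omega$, it is tangent. It tends to $-\omega$ in $L^2$, and
\begin{equation}\label{eq:speed}
|\partial_\tau\gamma_\tau|^2=1-U_\tau^2=-\partial_\tau U_\tau .
\end{equation}

We first estimate the spatial derivatives. Write
$|\nabla\gamma|^2=2|\partial\gamma|^2+2|\bar\partial\gamma|^2$ and
$\Jac\gamma=|\partial\gamma|^2-|\bar\partial\gamma|^2$. Fix an interior point
of $D$ where $\phi\ne\pm\omega$, and take a stereographic coordinate $z$ on
$S^2$ which vanishes there. If $f(z)$ represents $\phi$, then
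\[
\gamma_\tau=\frac{u+z}{1-\bar zu},\qquad
U_\tau=\frac{1-|u|^2}{1+|u|^2},\qquad\text{where }
u=e^\tau\frac{f-z}{1+\bar zf}.
\]
At $z=0$, using $f_{\bar z}=0$, we find
\[
\gamma_\tau=u,\qquad u_{\bar z}=-e^{-\tau}u^2,\qquad
(\gamma_\tau)_z=u_z+1,\qquad(\gamma_\tau)_{\bar z}=(1-e^{-\tau})u^2 .
\]
Norms in the round metrics are obtained by dividing by $1+|u|^2$. Hence
$|\bar\partial\gamma_\tau|\le1$, and
\begin{equation}\label{eq:gradU}
|\nabla U_\tau|\le(1-U_\tau^2)^{1/2}\,\frac{|u_z|+|u_{\bar z}|}{1+|u|^2}
\le(1-U_\tau^2)^{1/2}\big(|\partial\gamma_\tau|+1\big).
\end{equation}
The maps $\gamma_\tau$ are homotopic to $\phi$, so
$\int\Jac\gamma_\tau=\Omega$. Also $e(\phi)=2\Omega$. It follows that
\begin{equation}\label{eq:excess}
\int_D|\partial\gamma_\tau|^2\le S^2,\qquad e(\gamma_\tau)\le e(\phi)+4|D| .
\end{equation}
Lemma~\ref{lem:path}, with $X=4|D|$ and $e(\gamma_\infty)=2|D|$, now gives
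\begin{equation}\label{eq:half}
\sqrt2\,S\le2|D|^{1/2}+\ell .
\end{equation}

It remains to estimate $\ell$. Let $I(\tau)=\langle U_\tau\rangle$ and
$m(\tau)=\langle1-U_\tau^2\rangle=-I'(\tau)$. From (\ref{eq:gradU}),
(\ref{eq:excess}) and the Cauchy--Schwarz inequality,
\[
\langle|\nabla U_\tau|\rangle^2\le m\,\big(S+|D|^{1/2}\big)^2/|D| .
\]
Let $N=|D|+c(D)(S+|D|^{1/2})^2$. By (\ref{eq:sobolev}),
\[
1-I^2=m+\langle U_\tau^2\rangle-I^2\le Nm/|D| .
\]
Therefore
\[
\|\partial_\tau\gamma_\tau\|_{L^2}=(|D|m)^{1/2}\le
\sqrt N\,\frac{-I'}{\sqrt{1-I^2}} .
\]
As $I$ decreases from $\langle\phi\cdot\omega\rangle$ to $-1$, integration
gives $\ell\le\sqrt N\arccos(-\langle\phi\cdot\omega\rangle)$. Together with
(\ref{eq:half}), this is (\ref{eq:main}).
\end{proof}

\section{Flat tetrahedra}\label{sec:tetra}

Fix an equilateral triangle of unit side. We call a nondegenerate tetrahedron
{\it $\delta$-flat} if three of its vertices lie within $\delta$ of the three
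vertices of the triangle, and the fourth lies within $\delta$ of its centre.
The first three span the {\it base}. We shall see that at each base vertex a
metastable field points outwards along both base edges or inwards along both.
A triangle cannot be oriented in this way.

Place a base vertex at the origin and the base in the plane $x_3=0$. The cone
at the vertex can be written $\{s_i\ge0\}$, with
\[
s_0=x_3,\qquad s_1=\epsilon x_2-x_3,\qquad
s_2=\epsilon'(x_1\sin\beta-x_2\cos\beta)-x_3 .
\]
The orientations of the two base edges are $\kappa_1$ and $\kappa_2$. As
$\delta\to0$ we have $\epsilon\to0$, $\epsilon'/\epsilon\to1$ and
$\beta\to\pi/3$. We use the positively oriented conformal coordinates $(t,y)$
given by $\omega=(\cos t,\sin t,\sinh y)/\cosh y$. In these coordinates
\[
D=\{0\le t\le\beta,\ 0\le y\le h(t)\},\qquad
\sinh h=\min\big(\epsilon\sin t,\ \epsilon'\sin(\beta-t)\big).
\]
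In particular,
\begin{equation}\label{eq:mu}
|D|/\epsilon\to\mu:=2\int_0^{\pi/6}\sin t\,dt=2-\sqrt3 .
\end{equation}

\begin{lem}\label{lem:c}
As $\delta\to0$, $\limsup c(D)\le\mu/2$.
\end{lem}
\begin{proof}
Up to factors $1+O(\epsilon^2)$ we may use the metric $dt^2+dy^2$. Let $U$ be
smooth. Let $u(t)$ be its mean over $0<y<h(t)$, and let
$G(t)=\int_0^h|\nabla U|\,dy$. Then $|U-u|\le G$. The function
$\tilde U(t,s)=U(t,sh(t))$ satisfies
$h\int_0^1|\partial_t\tilde U|\,ds\le(1+|h'|)G$. Hence
\begin{equation}\label{eq:uprime}
h|u'|\le(1+O(\epsilon))\,G .
\end{equation}
Likewise $b(t)=h\int_0^1|\tilde U-u|\,ds$ satisfies $b(0)=0$ and $|b'|\le3G$
for small $\epsilon$. Consequently
\begin{equation}\label{eq:transverse}
\int_D(U-u)^2\le\int_0^\beta Gb\,dt\le3\Big(\int_D|\nabla U|\Big)^2 .
\end{equation}
Let $M(t)=\int_0^th$. Write $u$, up to a constant, as a superposition of step
functions with weights $u'(t)\,dt$. Minkowski's inequality gives
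\[
|D|^{1/2}\,\|u-\langle u\rangle\|_{L^2(D)}\le
\int_0^\beta|u'|\,\big(M(|D|-M)\big)^{1/2}dt .
\]
Since $U-u$ is orthogonal to functions of $t$, this combines with
(\ref{eq:uprime}) and (\ref{eq:transverse}) to give
\[
c(D)\le(1+o(1))\Big(3|D|+\sup_t\frac{M(|D|-M)}{h^2}\Big).
\]
On the first of the two pieces of the graph of $h$, the quotient is uniformly
within $o(1)$ of
\[
\frac{(1-\cos t)(\mu-1+\cos t)}{\sin^2t}
=\frac{\mu-1+\cos t}{1+\cos t}\le\frac\mu2 .
\]
The same holds on the second piece, with $\beta-t$ in place of $t$.
\end{proof}

\begin{prop}\label{prop:corner}
If $\delta$ is small enough, every continuous holomorphic or antiholomorphic
minimising cone at a base vertex has $\kappa_1=\kappa_2$.
\end{prop}
\begin{proof}
Suppose that there are such cones $\phi$ with $\kappa_1\ne\kappa_2$ for a
sequence $\delta\to0$. Replacing $\phi$ by $-\phi$ if necessary, we take them
to be holomorphic, so that $w\ge0$. The two sectors $\pm(-1,1,1)$ tend to
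hemispheres, and we call them large. After passing to a subsequence there are
two cases.

Suppose first that $w>0$ on a large sector. Then $S^2\ge2\pi-o(1)$, while
$|D|\to0$. Dividing (\ref{eq:main}) by $S$ and using Lemma~\ref{lem:c}, we get
$\sqrt2\le\pi\sqrt{\mu/2}$. This is false, since the right-hand side is less
than $1.16$.

Suppose next that $w=0$ on both large sectors. Neither of them is $\kappa$,
because $\kappa_1\ne\kappa_2$. So the affine function $L$ of
Lemma~\ref{lem:trivalent} vanishes at a pair of opposite sectors, and is
therefore odd. There are two further opposite pairs distinct from $\pm\kappa$.
On these $L=w\ge0$, so $L=0$. Any three diagonals of a cube are linearly
independent, and hence $L\equiv0$. Thus $w(\sigma)=\delta_{\sigma\kappa}$ and
$\kappa_0\kappa_1\kappa_2=1$. After a reflection exchanging the roles of the
two lateral faces, we may assume that $\kappa=(-1,-1,1)$.

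A nonconstant holomorphic map is open, and it has positive degree over every
sector which its image meets. So $\phi$ takes values in the closed sector
$\kappa$, and
\begin{equation}\label{eq:range}
\epsilon\phi_2\le\phi_3\le0 .
\end{equation}
The opposite sector $(1,1,-1)$ has the same area $\Omega$. Together with $D$
it forms the lune $\{s_0\ge0,\ s_1\ge0\}$. Therefore
\begin{equation}\label{eq:S}
S^2=2\arctan\epsilon,\qquad e(\phi)=2\Omega\le4\epsilon .
\end{equation}

We now find the limit of $\phi$. Let $\tilde\phi(t,s)=\phi(t,sh(t))$ for
$0<s<1$. On compact $t$-intervals in $(0,\pi/3)$ the ratio $h/\epsilon$ is
bounded below, so $(\nabla\phi)(t,sh(t))$ is bounded in $L^2$ by (\ref{eq:S}).
On such intervals it follows that $\partial_s\tilde\phi$ and
$\partial_t\tilde\phi-(\partial_t\phi)(t,sh(t))$ tend to zero in $L^2$. Along
a subsequence, $\tilde\phi$ converges there weakly in $H^1$, and strongly in
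$L^2$ together with its traces, to a unit vector which depends only on $t$. By
(\ref{eq:range}) the limit has the form $(\cos\theta,\sin\theta,0)$, with
$\theta\in H^1_{\rm loc}(0,\pi/3)$ and $\sin\theta\le0$.

The Cauchy--Riemann equations read $\partial_y\phi=\phi\times\partial_t\phi$.
Integrate the third component in $y$, and use $\phi_3(t,0)=0$. This gives
\[
\phi_3(t,h(t))=\int_0^{h(t)}
(\phi_1\partial_t\phi_2-\phi_2\partial_t\phi_1)\,dy .
\]
By tangency, the left-hand side equals $\epsilon\phi_2$ on the first lateral
face and $\epsilon'(\phi_1\sin\beta-\phi_2\cos\beta)$ on the second. Dividing
by $\epsilon$ and passing to the limit, we obtain
\begin{align*}
\theta'\sin t&=\sin\theta,&&0<t<\pi/6,\\
\theta'\sin(\pi/3-t)&=\sin(\pi/3-\theta),&&\pi/6<t<\pi/3 .
\end{align*}
The solutions of the first equation are $\tan(\theta/2)=k\tan(t/2)$, with
$k\in\Rr\cup\{\infty\}$. Those of the second have the same form in the
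variables $\pi/3-\theta$ and $\pi/3-t$.

On the second interval, a finite constant would give $\theta\to\pi/3$ modulo
$2\pi$ as $t\to\pi/3$, contrary to $\sin\theta\le0$. So we may take
$\theta\equiv-2\pi/3$ there. By continuity, on the first interval
$\theta=-\chi$, where
\[
\tan(\chi/2)=k\tan(t/2),\qquad\chi(0)=0,\qquad\chi(\pi/6)=2\pi/3 .
\]
Here $k>1$, so $\chi'=k/(\cos^2(t/2)+k^2\sin^2(t/2))$ is decreasing. Thus
$\chi$ is concave, and $5t\le t+\chi\le5\pi/6$.

The limit of $\phi\cdot\omega$ is therefore $\cos(t+\chi)\le\cos5t$ on the
first interval, and $-\cos(\pi/3-t)$ on the second. As
$|\phi\cdot\omega|\le1$, small neighbourhoods of the endpoints contribute
negligibly to the average. Hence
\[
\limsup\langle\phi\cdot\omega\rangle\le
\frac1\mu\int_0^{\pi/6}(\cos5t-\cos t)\sin t\,dt
=-\frac7{48\mu}<-\frac12 .
\]
The arccosine in (\ref{eq:main}) is thus eventually less than $\pi/3$. Divide
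(\ref{eq:main}) by $\sqrt\epsilon$, and use (\ref{eq:mu}), (\ref{eq:S}) and
Lemma~\ref{lem:c}. Since $(\sqrt2+\sqrt\mu)^2=1/\mu$, we find
\[
2\le2\sqrt\mu+\frac\pi3\sqrt{\mu+\tfrac12}<1.036+0.918 ,
\]
which is false.
\end{proof}

\begin{thm}\label{thm:tetra}
There is $\delta>0$ such that every $\delta$-flat tetrahedron has the
following properties.
\begin{enumerate}
\item[(a)] Every metastable field for the Dirichlet energy reverses its
direction at an interior point of a base edge. In particular, no homotopy
class of regular fields contains a metastable field.
\item[(b)] The infimum of $E$ over all regular fields in $H^1_T$ is strictly
greater than the minimum of $E$ over $H^1_T$.
\item[(c)] If the ratios $K_i/K_j$ are close enough to $1$, depending on the
tetrahedron, then no regular field is metastable for the Frank energy
(\ref{eq:frank}).
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Theorem~\ref{thm:reg}, a metastable field is constant along each edge
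apart from finitely many reversals. Suppose that there are none on the base
edges, so that the field orients these edges. By
Propositions~\ref{prop:blowup} and \ref{prop:corner}, each vertex of the base
triangle is a source or a sink. Sources and sinks must alternate round the
triangle, which is impossible.

(b) Suppose that the two values are equal. Then a minimising sequence of
regular fields has a subsequence which converges weakly to a minimiser
$\nvec$. The energies converge, so the convergence is strong. Centre the link
at a point of reversal of $\nvec$. The cone supplied there by
Proposition~\ref{prop:blowup} is nonconstant, and is holomorphic or
antiholomorphic. Hence $\int_D\Jac\nvec_r\ne0$ for almost every small $r$. For
a regular field this integral vanishes, because $\nvec_r$ is homotopic to a
constant through tangent maps. Along a subsequence the restrictions converge
in $H^1(D)$ for almost every $r$, and we have a contradiction.

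(c) Suppose that $\nvec^j$ are regular and metastable for Frank constants
which all tend to $1$. Each $\nvec^j$ has $\kappa_1\ne\kappa_2$ at some base
vertex. By Theorem~\ref{thm:finite}, we may assume that this vertex and its
wrapping numbers are independent of $j$. Rescale to unit size a ball about the
vertex in which $\nvec^j$ minimises and (\ref{eq:density}) holds. Write the
Frank energies in the form (\ref{eq:growth}) as in the Introduction. Their
densities are then $(1+o(1))|\nabla\nvec|^2$, so Lemma~\ref{lem:compact}
applies. It gives a strong limit which minimises the Dirichlet energy near the
vertex. By Proposition~\ref{prop:blowup}, the limit is continuous in a
punctured neighbourhood of the vertex. By the degree formula it has the same
wrapping numbers as the $\nvec^j$, and by Lemma~\ref{lem:trivalent} it has the
same $\kappa$. This contradicts Propositions~\ref{prop:blowup} and
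\ref{prop:corner}.
\end{proof}

\section{Rectangular prisms}\label{sec:prism}

A rectangular prism always has a regular metastable field. Indeed, take axes
parallel to its edges. If $\nvec$ minimises $E$, then so does
$(|n_1|,|n_2|,|n_3|)$, whose values lie in one octant. This field has no
interior singularities, since these have degree $\pm1$ \cite{bcl}. At a
boundary point other than a vertex, every sector contains at least two
octants. The cone of Proposition~\ref{prop:blowup} then has $w=0$ and is
constant, so Lemma~\ref{lem:eps} gives continuity.

A vertex of a prism is {\it unwrapped} if $A=\pi/2$. The next conformal
topologies have $|\Omega|=3\pi/2$. For one of these, the computations reported
in \cite{mrz04} indicate a smooth minimiser within its class when the prism is
thin. We show that such a field is not metastable for any aspect ratios.

\begin{thm}\label{thm:prism}
Let $\nvec$ be metastable for the Dirichlet energy in a rectangular prism. If
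its wrapping numbers at a vertex vanish on a coordinate hemisphere, then that
vertex is unwrapped. In particular, no vertex has $|\Omega|=3\pi/2$.
\end{thm}
\begin{proof}
Let $\phi$ be a cone given by Proposition~\ref{prop:blowup}. Changing the sign
of a component preserves both tangency and energy. After such changes and a
permutation of the axes, $\phi$ is holomorphic and $\phi_3\ge0$. In the
stereographic coordinate $z=(\omega_1+i\omega_2)/(1+\omega_3)$, it becomes a
function $f$ on the quarter disc with $|f|\le1$. This function is real on the
real axis, imaginary on the imaginary axis, and unimodular on the arc (cf
\cite{mrz04}). By Schwarz reflection, $f=zB(z)$ is a finite Blaschke product
of odd degree $d$, where $B$ is even and real on both axes. We have
$A=\pi d/2$ and $e(\phi)=\pi d$.

Suppose that $d\ge3$. Then $B$ is not constant. Write
\[
\log\frac{1+B}{1-B}=\tau_0+\zeta,\qquad\tau_0\in\Rr,\qquad\zeta(0)=0,
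\]
and let $\zeta=a+ib$, so that $|b|<\pi/2$ in the disc. The maps
\[
f_\tau=z\tanh\tfrac12(\zeta+\tau),\qquad\tau\in\Rr,
\]
are Blaschke products of the same kind and degree. They define tangent maps
$\gamma_\tau$ of energy $\pi d$, with $\gamma_{\tau_0}=\phi$. As
$\tau\to\pm\infty$ they tend to the maps $\pm z$, which have energy $\pi$. A
direct calculation gives
\[
|\partial_\tau\gamma_\tau|=
\frac{2|z|}{(1+|z|^2)\cosh(a+\tau)+(1-|z|^2)\cos b}
\le(1-\omega_3^2)^{1/2}\sech(a+\tau).
\]
Since $\cos(b/2)\ge1/\sqrt2$,
\[
\int_\Rr\cosh(\tau/2)\sech^2(a+\tau)\,d\tau
=\frac\pi{\sqrt2}\cosh(a/2)\le\pi\operatorname{Re}\cosh(\zeta/2).
\]
The function $\operatorname{Re}\cosh(\zeta/2)$ is harmonic and symmetric in
both axes, so its mean over each quarter circle $|z|=\text{constant}$ is $1$.
Also $\int_D(1-\omega_3^2)=\pi/3$. By the Cauchy--Schwarz inequality, the
square of the length of the whole path is at most
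\[
\int_\Rr\sech(\tau/2)\,d\tau
\int_\Rr\cosh(\tau/2)\,\|\partial_\tau\gamma_\tau\|_{L^2}^2\,d\tau
\le2\pi\cdot\frac{\pi^2}3 .
\]
One of the two ends can thus be reached from $\phi$ along a path with
$\ell^2\le\pi^3/6$. Lemma~\ref{lem:path}, with $X=0$, gives
$\pi(d-1)\le\pi^3/6<2\pi$. This contradicts $d\ge3$.

Finally, suppose that $|\Omega|=3\pi/2$. By Theorem~\ref{thm:reg} we may take
$w\ge0$, so that $\sum_\sigma w(\sigma)=3$. Summing (\ref{eq:w}) shows that
$\kappa_0\kappa_1\kappa_2=-1$ and $L(\sigma)+L(-\sigma)=1$. As $L\ge w\ge0$,
the affine function $L$ takes only the values $0$ and $1$, and so is the
indicator function of a coordinate hemisphere. Then $w$ vanishes on the
opposite hemisphere, and the first part gives a contradiction.
\end{proof}

\section{Concluding remarks}

The constants in Theorems~\ref{thm:finite} and \ref{thm:tetra} have not been
made explicit, and we do not know whether the regular tetrahedron has a
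regular metastable field. For prisms we expect every vertex of a metastable
field to be unwrapped. Theorems~\ref{thm:finite}, \ref{thm:reg} and
\ref{thm:prism} leave finitely many conformal and anticonformal vertex types
undecided.

Attainment of the infimum within a given class remains open in general. For
Dirichlet data on a ball, a closely related problem has recently been treated
by Tao, Zhou and Zou~\cite{tzz} through the relaxed energy. For tangent
fields, our results show that a minimiser in a class outside the finite set of
Theorem~\ref{thm:finite}, or in any class on a flat tetrahedron, ceases to be
a local minimiser once point defects are admitted.

\begin{thebibliography}{99}

\bibitem{bcl} H Brezis, J-M Coron and EH Lieb, Harmonic maps with defects,
{\it Comm. Math. Phys.} {\bf 107} (1986) 649--705.

\bibitem{bcs} L Bronsard, A Colinet and D Stantejsky, Minimizing harmonic maps
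on the unit ball with tangential anchoring, arXiv:2501.11565.

\bibitem{cd} M Costabel and M Dauge, Maxwell and Lam\'e eigenvalues on
polyhedra, {\it Math. Methods Appl. Sci.} {\bf 22} (1999) 243--258.

\bibitem{ds} F Duzaar and K Steffen, A partial regularity theorem for harmonic
maps at a free boundary, {\it Asymptotic Anal.} {\bf 2} (1989) 299--343.

\bibitem{hkl} R Hardt, D Kinderlehrer and F-H Lin, Stable defects of
minimizers of constrained variational principles, {\it Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} {\bf 5} (1988) 297--322.

\bibitem{hl86} R Hardt and F-H Lin, A remark on $H^1$ mappings, {\it
Manuscripta Math.} {\bf 56} (1986) 1--10.

\bibitem{hl89} R Hardt and F-H Lin, Partially constrained boundary conditions
with energy minimizing mappings, {\it Comm. Pure Appl. Math.} {\bf 42} (1989)
309--334.

\bibitem{luckhaus} S Luckhaus, Partial H\"older continuity for minima of
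certain energies among maps into a Riemannian manifold, {\it Indiana Univ.
Math. J.} {\bf 37} (1988) 349--367.

\bibitem{mrz04} A Majumdar, JM Robbins and M Zyskin, Elastic energy of liquid
crystals in convex polyhedra, arXiv:math-ph/0410001.

\bibitem{mrz08} A Majumdar, JM Robbins and M Zyskin, Energies of $S^2$-valued
harmonic maps on polyhedra with tangent boundary conditions, {\it Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} {\bf 25} (2008) 77--103.

\bibitem{mrzreview} A Majumdar, JM Robbins and M Zyskin, Liquid crystals and
harmonic maps in polyhedral domains, in {\it Analysis and Stochastics of
Growth Processes and Interface Models}, Oxford University Press, 2008;
arXiv:0905.1585.

\bibitem{mp} V Millot and M Pegon, Minimizing $1/2$-harmonic maps into
spheres, arXiv:1901.05790.

\bibitem{rz} JM Robbins and M Zyskin, Classification of unit-vector fields in
convex polyhedra with tangent boundary conditions, arXiv:math-ph/0402025.

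\bibitem{su} R Schoen and K Uhlenbeck, A regularity theory for harmonic maps,
{\it J. Differential Geom.} {\bf 17} (1982) 307--335.

\bibitem{shmz} B Shi, Y Han, A Majumdar and L Zhang, Multistability for
nematic liquid crystals in cuboids with degenerate planar boundary conditions,
arXiv:2310.07982.

\bibitem{ty} HM Tai and Y Yu, Planar degenerate anchoring in Landau--de Gennes
energy, arXiv:2602.17233.

\bibitem{tzz} H Tao, J Zhou and W Zou, Continuous harmonic extensions and the
relaxed Dirichlet energy in the three-ball, arXiv:2612.30079.

\end{thebibliography}

\end{document}
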